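\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{Exact normal and Poisson bounds on the left tails of sums of nonnegative random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
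\maketitle

\begin{abstract}
Suppose that $S$ is a finite sum of independent nonnegative random variables whose means add up to $m$ and whose second moments add up to $s$. It is proved, with no further conditions, that
\[
\P(S\le m-z\sqrt s)\le\Phi(-z)\quad\text{for all }z\ge2,
\]
where $\Phi$ is the standard normal distribution function. This bound is the best possible for each $z\ge2$, and it is false for each $z\in(0,2)$. For $0<z\le\sqrt3$ the best possible bound is shown to be $e^{-z^2}$. In the remaining interval, the best bound is enclosed between the suprema of one explicit gamma tail over the integer and over the real values of the shape parameter. Earlier bounds for this problem were $e^{-z^2/2}$, due to Pinelis and Utev, and $\frac{e^2}2\Phi(-z)$, due to Pinelis. The new bounds also hold for all infinitely divisible laws without negative jumps, with the variance in place of $s$.
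\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60E15; secondary 60E07, 60G50.

\noindent\emph{Keywords:} probability inequalities, sums of independent random variables, left tail, extremal problems, normal domination, exponential tilting.

\tableofcontents

\section{Introduction}\label{intro}

Consider a sum $S:=X_1+\dots+X_n$ of independent nonnegative random variables (r.v.'s), and put
\begin{equation}\label{eq:ms}
m:=\sum_{i=1}^n\E X_i,\qquad s:=\sum_{i=1}^n\E X_i^2,
\end{equation}
assuming that $0<s<\infty$. The right tail of $S$ may be heavy, but the left one is always light. Pinelis and Utev \cite{PU} proved that
\begin{equation}\label{eq:PU}
\P(S\le m-z\sqrt s)\le e^{-z^2/2}\quad\text{for all }z>0;
\end{equation}
this was found again by Maurer \cite{maurer}. Like the inequalities of Hoeffding \cite{hoeff63}, \eqref{eq:PU} comes from a bound on exponential moments. For large $z$ it exceeds the normal tail by a factor of order $z$.

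Such a factor can often be removed by working with truncated powers instead of exponentials, as in \cite{eaton,bentkus}. For the present problem this was done by Pinelis \cite{pin16}. He showed that $\E(w-S)_+^2\le\E(w-m-Z\sqrt s)_+^2$ for all real $w$, where $Z$ is standard normal, and he obtained binomial and Poisson comparisons for third powers. It follows that
\begin{equation}\label{eq:P16}
\P(S\le m-z\sqrt s)\le\frac{e^2}2\,\Phi(-z),
\end{equation}
where $\Phi$ is the distribution function of $Z$.

The moment comparisons of \cite{pin16} are optimal. However, one passes from them to tails by Markov's inequality, and the best bound on the tail itself has remained unknown. In the related problem for weighted sums of random signs, a factor in front of the normal tail is unavoidable: its best value is $3.178\ldots$ \cite{BD}. Factors of the form $1+o(1)$ have been obtained under additional assumptions on the size of the summands; see e.g.\ \cite{FGL}.

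Few extremal problems for tails of sums of independent r.v.'s have been solved exactly. Dance \cite{dance} found the best bound on $\P(S\le1)$ for summands in $[0,1]$ when $\E S$ is given. For the right tail of a sum of nonnegative r.v.'s with given means, the conjecture of Samuels \cite{samuels} was recently proved by Ling \cite{ling}; see also \cite{HN}. The case of identically distributed summands was then settled by Chi, Sun and Wang \cite{CSW}.

In this paper the best bound on the probability in \eqref{eq:PU} is found for all $z$ outside the interval $(\sqrt3,2)$. For $z\ge2$ it is the normal tail itself. Thus, beyond the distance $2\sqrt s$ from the mean, the normal approximation with variance $s$ never underestimates the left tail, whatever the number and the distributions of the summands.

\section{Summary and discussion}\label{results}

\begin{definition}
For $z>0$, let $Q(z)$ be the supremum of $\P(S\le m-z\sqrt s)$ over all $n$ and all independent nonnegative r.v.'s $X_1,\dots,X_n$ with $0<s<\infty$, where $m$ and $s$ are given by \eqref{eq:ms}.
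\end{definition}

Let $\Gamma_a$ denote a r.v.\ with the gamma distribution of shape $a$ and scale $1$, and let $\Pi_\la$ denote a Poisson r.v.\ with mean $\la$. For real $\ka\ge0$ and $z>0$, put
\[
\la_\ka(z):=\Big(\frac z2+\sqrt{\ka+\frac{z^2}4}\,\Big)^2,\qquad
P_\ka(z):=\P\big(\Gamma_{\ka+1}>\la_\ka(z)\big).
\]
The number $\la=\la_\ka(z)$ solves the equation $\la-z\sqrt\la=\ka$. So, for an integer $k\ge0$ and $\la=\la_k(z)$,
\begin{equation}\label{eq:pois}
P_k(z)=\P(\Pi_\la\le k)=\P(\Pi_\la\le\la-z\sqrt\la).
\end{equation}
Also, $P_0(z)=e^{-z^2}$, and $P_\ka(z)\to\Phi(-z)$ as $\ka\to\infty$ by the central limit theorem.

The main result is the following.

\begin{theorem}\label{th}\
\begin{enumerate}[(I)]
\item If $z\ge2$, then $Q(z)=\Phi(-z)$.
\item If $0<z\le\sqrt3$, then $Q(z)=e^{-z^2}$.
\item For every $z>0$,
\begin{equation}\label{eq:III}
\sup_{k\in\{0,1,2,\dots\}}P_k(z)\le Q(z)\le\sup_{\ka\in[0,\infty)}P_\ka(z).
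\end{equation}
\item If $0<z<2$, then $Q(z)>\Phi(-z)$.
\end{enumerate}
\end{theorem}

All proofs are deferred to Sections~\ref{proofs}--\ref{last}. The thresholds $2$ and $\sqrt3$ enter through the next statement. A different monotonicity property of gamma tails in the shape parameter was studied in \cite{pin21}.

\begin{proposition}\label{prop}\
\begin{enumerate}[(i)]
\item $P_\ka(2)$ is increasing in $\ka\in[0,\infty)$.
\item $P_\ka(\sqrt3)$ is decreasing in $\ka\in[0,\infty)$.
\item For each $z\in(0,2)$, $P_\ka(z)$ is strictly decreasing in $\ka$ for all large enough $\ka$.
\end{enumerate}
\end{proposition}

At $z=2$, the bounds \eqref{eq:PU} and \eqref{eq:P16} equal $0.135\ldots$ and $0.084\ldots$, whereas $Q(2)=0.0227\ldots$. For $z\le\sqrt3$, the exact bound is the square of the one in \eqref{eq:PU}.

\begin{remark}
Two questions are not settled here.

First, for $z\in(\sqrt3,2)$ the two sides of \eqref{eq:III} need not coincide. We expect the left side to equal $Q(z)$, but we have not proved this. Intermediate values of $k$ do matter in that interval. For instance,
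\[
P_1(1.81)=0.03784\ldots>0.03777\ldots=P_0(1.81),
\]
so that $\sqrt3$ cannot be replaced by $1.81$ in part (II).

Second, $Q(z)$ is the best bound that depends only on $z$. If $n$ or $m^2/s$ is also given, then the binomial and Poisson bounds of \cite{pin16} can be smaller than $\Phi(-z)$, for instance when $z$ is close to its largest meaningful value $m/\sqrt s$.
\end{remark}

\begin{remark}
Inequality \eqref{eq:P16} was proved in \cite{pin16} under conditions on conditional moments, without independence. Part (I) does not extend to that setting. Indeed, take Bernoulli summands with success probability $p$, where $p\to0$ and $np\to\infty$. As soon as the centered partial sum falls below $-z\sqrt{np}$, replace all later summands by the constant $p$. The conditions of \cite{pin16} hold with $m=s=np$. By the invariance and reflection principles, the probability in question tends to $2\Phi(-z)$.
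\end{remark}

The theorem has a form that requires no moment assumptions.

\begin{corollary}\label{cor:trunc}
Let $X_1,\dots,X_n$ be any independent nonnegative r.v.'s. Then for all $c>0$ and $z>0$
\[
\P\Big(S\le\sum_{i=1}^n\E\Big(X_i\wedge c-\frac{(X_i\wedge c)^2}{2c}\Big)-\frac{cz^2}2\Big)\le Q(z).
\]
\end{corollary}

For infinitely divisible laws, $s$ may be replaced by the variance.

\begin{corollary}\label{cor:id}
Let $X$ be an infinitely divisible r.v.\ with variance $\si^2\in(0,\infty)$ whose L\'evy measure is concentrated on $(0,\infty)$. A Gaussian component is allowed. Then
\[
\P(X\le\E X-z\si)\le Q(z)\quad\text{for all }z>0.
\]
In particular, this probability is at most $\Phi(-z)$ for $z\ge2$.
\end{corollary}

This covers all compound Poisson sums with positive terms of finite variance. It also covers all nonnegative definite quadratic forms in centered Gaussian r.v.'s, for which the standard bound is $e^{-z^2/2}$ \cite[Lemma~1]{LM}.

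Let us describe the method. The problem is first reduced to weighted sums of Bernoulli r.v.'s. At an extremal sum, the probability that a given summand is pivotal is a quadratic function of its weight. These two steps are of a classical kind; cf.\ \cite{hoeff56,samuels,ling,CSW}.

We then differentiate $\P(S\le x)$ along the exponentially tilted laws, using the Margulis--Russo formula \cite{russo}. This bounds $\P(S\le x)$ from above and $\P(S>x)$ from below by the integrals of one explicit function over the negative and the positive values of the tilting parameter. The unknown Lagrange multiplier cancels in the ratio of the two integrals. No smoothing of the indicator is involved, and both bounds are exact for Poisson laws.

Finally, the two integrals are compared with the two parts of a gamma integral. The shape parameter is read off from a chord of a convex variance function. (For other uses of variance functions in tail inequalities, see \cite{harremoes}.) This handles $z\in[\sqrt3,2]$. Larger $z$ are reached by an induction in the spirit of \cite{BGH}. Smaller $z$ are reached by appending summands, in a way similar to the reduction to one value of the mean in \cite{CSW}.

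\section{Proofs}\label{proofs}

Put $q(u):=u-u^2/2$. By a \emph{system} we mean a collection of numbers $b_1,\dots,b_n\in[0,1]$, $p_1,\dots,p_n\in[0,1]$ and a real $x$. Given a system, let $\xi_1,\dots,\xi_n$ be independent Bernoulli r.v.'s with $\E\xi_i=p_i$, and write
\begin{gather*}
S:=\sum b_i\xi_i,\qquad S_i:=S-b_i\xi_i,\qquad m:=\sum b_ip_i,\qquad s:=\sum b_i^2p_i,\\
D:=\sum p_iq(b_i)-x=m-x-s/2,\\
F:=\P(S\le x),\qquad \pi_i:=\P(x-b_i<S_i\le x).
\end{gather*}
Since $F=\P(S_i\le x-b_i)+(1-p_i)\pi_i$, we have $\partial F/\partial p_i=-\pi_i$.

A term with $b_i=0$ or $p_i=0$ can be deleted from a system. So can a term with $p_i=1$, if $x$ is replaced by $x-b_i$. Such a \emph{trivial deletion} preserves $F$ and $m-x$. It does not increase $s$, and hence does not decrease $D$.

\begin{definition}
A system is \emph{critical} if $n\ge1$, $x\ge0$, all the $b_i$ are in $(0,1]$, all the $p_i$ are in $(0,1)$, and for some $\al>0$
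\begin{equation}\label{eq:crit}
m-x=s,\qquad \pi_i=\al q(b_i)\quad\text{for all }i.
\end{equation}
\end{definition}

We shall need three lemmas.

\begin{lemma}\label{lem:red}
$Q(z)$ is the supremum of $F$ over all systems with $D\ge z^2/2$.
\end{lemma}

\begin{lemma}\label{lem:crit}
If $Q(z)>c>0$, then there is a critical system with $s=z^2$ and $F>c$.
\end{lemma}

\begin{lemma}\label{lem:key}
For every critical system with $3\le s\le4$, there is a real $\ka\ge0$ such that $F\le P_\ka(\sqrt s)$.
\end{lemma}

The first two are proved in this section, and the third in Section~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{th}]
Take an integer $k\ge0$, let $\la=\la_k(z)$, and let the $X_i$ be Bernoulli r.v.'s with mean $\la/n$. Then $m=s=\la$ and $m-z\sqrt s=k$. Letting $n\to\infty$ and using \eqref{eq:pois}, we get the first inequality in \eqref{eq:III}. In particular,
\begin{equation}\label{eq:lower}
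Q(z)\ge e^{-z^2}\quad\text{and}\quad Q(z)\ge\Phi(-z).
\end{equation}
By Lemmas~\ref{lem:crit} and \ref{lem:key}, the second inequality in \eqref{eq:III} holds for $z\in[\sqrt3,2]$. Hence, by Proposition~\ref{prop},
\begin{equation}\label{eq:ends}
Q(2)=\Phi(-2)\quad\text{and}\quad Q(\sqrt3)=e^{-3}.
\end{equation}

\medskip\noindent\textbf{(I)}\quad
For a system with $s>0$, write $z=(m-x)/\sqrt s$. We show by induction on $n$ that $F\le\Phi(-z)$ whenever $z\ge2$. This suffices, by \eqref{eq:lower} and Lemma~\ref{lem:red}. Indeed, if $D\ge z_0^2/2$ for some $z_0>0$, then $m-x\ge z_0\sqrt s$; and if moreover $s=0$, then $F=0$.

We may assume that $x\ge0$ and that all the $b_i$ are positive. Fix these numbers, and consider the set of all $(p_i)\in[0,1]^n$ with $s>0$ and $z\ge2$. On this set $\sum p_i\ge m^2/s\ge4$, by the Cauchy--Schwarz inequality. So the set is compact, and it is empty if $n<4$.

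Suppose that the maximum of $F-\Phi(-z)$ over this set is positive, and take a maximizer. There $z>2$, by \eqref{eq:ends}. Also $0<p_i<1$ for all $i$, since otherwise a trivial deletion would contradict the induction hypothesis. So the derivative in $p_n$ vanishes, that is,
\[
\pi_n=\varphi(z)\,\beta\,(1-z\beta/2),\quad\text{where }\beta:=b_n/\sqrt s\text{ and }\varphi:=\Phi'.
\]
Put $w:=(1-p_n)\beta\le\beta$. Removing the last term and replacing $x$ by $x-b_n$ increases $m-x$ by $w\sqrt s$ and decreases $s$. Hence, by the induction hypothesis,
\[
F=\P(S_n\le x-b_n)+(1-p_n)\pi_n\le\Phi(-z-w)+\varphi(z)\,w\,(1-zw/2).
\]
Since $\varphi$ is convex on $[1,\infty)$, we have $\varphi(z+u)\ge\varphi(z)(1-zu)$ for $u\ge0$. Integrating over $u\in[0,w]$, we conclude that $F\le\Phi(-z)$, a contradiction.

\medskip\noindent\textbf{(II)}\quad
Let $0<z<z_1$. To a system with $D\ge z^2/2$, append $N$ terms with $b_i=1$ and $p_i=(z_1^2-z^2)/N$, keeping $x$. The new system has $D\ge z_1^2/2$. The new terms all vanish with a probability tending to $e^{z^2-z_1^2}$ as $N\to\infty$. So, by Lemma~\ref{lem:red},
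\begin{equation}\label{eq:append}
Q(z)\le e^{z_1^2-z^2}Q(z_1).
\end{equation}
It remains to take $z_1=\sqrt3$ and use \eqref{eq:ends} and \eqref{eq:lower}.

\medskip\noindent\textbf{(III)}\quad
For $z\notin[\sqrt3,2]$, the second inequality in \eqref{eq:III} follows from (I) and (II).

\medskip\noindent\textbf{(IV)}\quad
By Proposition~\ref{prop}(iii), $P_k(z)>\lim_{\ka\to\infty}P_\ka(z)=\Phi(-z)$ for all large integers $k$. Now use (III).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red} and Corollary~\ref{cor:trunc}]
Let $\tilde Q$ be the supremum in the lemma. If $D\ge z^2/2$, then $m-x\ge(s+z^2)/2\ge z\sqrt s$, and $F=0$ if $s=0$. So $\tilde Q\le Q(z)$.

Now let $X_1,\dots,X_n$ be independent nonnegative r.v.'s, and let
\[
x\le\sum\E q(X_i\wedge1)-z^2/2.
\]
We claim that $\P(\sum X_i\le x)\le\tilde Q$. Replacing $X_i$ by $X_i\wedge1$ can only increase this probability, so assume that $X_i\le1$.

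Any law with a finite mean is a mixture of laws with the same mean and at most two support points; see e.g.\ \cite[Section~2.1]{ling}. Apply this to each $q(X_i)$, noting that $q$ is strictly increasing on $[0,1]$. By independence, it is then enough to consider $X_i=u_i+b_i\xi_i$ with $u_i,b_i\ge0$ and $u_i+b_i\le1$. In this case $q(X_i)\le u_i+q(b_i)\xi_i$. So the system with the threshold $x-\sum u_i$ has $D\ge z^2/2$, and the claim follows.

To obtain $Q(z)\le\tilde Q$, rescale the $X_i$ so that $s=z^2$. Since $q(u\wedge1)\ge q(u)$, the number $x=m-z\sqrt s=m-s/2-z^2/2$ satisfies the condition of the claim. Corollary~\ref{cor:trunc} is the claim applied to the r.v.'s $X_i/c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
Take the smallest $n$ for which some system with $n$ terms has $D\ge z^2/2$ and $F>c$. Any such system has $0\le x<m\le n$, so that $n\ge1$ and $F<1$. The function $F$ is upper semicontinuous in $((b_i),(p_i),x)$. Therefore it attains its maximum over the systems with $n$ terms and $D\ge z^2/2$.

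Consider any maximizer. By the minimality of $n$, no trivial deletion is possible, so that $b_i>0$ and $0<p_i<1$ for all $i$. Since $0<F<1$, some $\pi_i$ is positive, and decreasing the corresponding $p_i$ would increase $F$. Hence $D=z^2/2$ at \emph{every} maximizer. Lagrange's rule in the variables $p_i$ now gives $\pi_i=\al q(b_i)$ with $\al>0$.

Next, for $u>0$, replace each $b_i$ by $(ub_i)\wedge1$ and $x$ by $ux$. This does not decrease $F$, and the new value of $D$ is at least $u(m-x)-u^2s/2$. That value cannot exceed $z^2/2$, for otherwise we would have a maximizer with $D>z^2/2$. So $u(m-x)-u^2s/2$ is maximal at $u=1$. Thus $m-x=s$, and $z^2/2=D=s/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:id}]
By Kolmogorov's formula, the characteristic function of $X-\E X$ is
\[
t\mapsto\exp\int(e^{itu}-1-itu)\,u^{-2}\rho(\mathrm du),
\]
where $\rho$ is a measure of mass $\si^2$ on $[0,\infty)$. Approximate $\rho$ weakly by measures of the same mass with finite support in $(0,\infty)$. Then approximate the resulting Poisson r.v.'s by binomial ones with the same means. This yields sums $S^{(j)}$ of independent nonnegative r.v.'s, each with $s=\si^2$, such that $S^{(j)}-\E S^{(j)}\to X-\E X$ in distribution. For $0<z_0<z$, the portmanteau theorem and \eqref{eq:append} give
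\[
\P(X-\E X\le-z\si)\le\P(X-\E X<-z_0\si)\le Q(z_0)\le e^{z^2-z_0^2}Q(z).
\]
Let $z_0\uparrow z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $a:=\ka+1$, $\la:=\la_\ka(z)$, and let $f$ be the density of $\Gamma_a$. Let $\delta:=\ln a-\psi(a)$, where $\psi$ is the digamma function. By \cite[\S5.11(ii)]{nist},
\begin{equation}\label{eq:delta}
\frac1{2a}<\delta<\frac1{2a}\Big(1+\frac1{6a}\Big).
\end{equation}
In all three cases $\la>a$ (for large $\ka$, in case (iii)). Put $l:=\frac12\ln(\la/a)>0$. Differentiation gives
\[
\frac{\partial P_\ka(z)}{\partial\ka}=f(\la)(\Lambda-\la'),
\]
where
\[
\Lambda:=\frac1{f(\la)}\int_\la^\infty\Big(\ln\frac ua+\delta\Big)f(u)\dd u,\qquad
\la':=\frac{\partial\la}{\partial\ka}=e^l\Big(1-\frac{1-z^2/4}a\Big)^{-1/2}.
\]
For a smooth function $H$ of at most linear growth, put
\[
(\mathcal TH)(v):=(1-e^{-v})H(v)+e^{-v}\big(H(v)-H'(v)\big)/a.
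\]
The derivative of $H(\ln\frac ua)f(u)$ in $u$ is $-(\mathcal TH)(\ln\frac ua)f(u)$. Hence $\Lambda\le H(2l)$ if $(\mathcal TH)(v)\ge v+\delta$ for all $v\ge2l$, and $\Lambda\ge H(2l)$ if the reverse inequality holds for all $v\ge2l$.

Let $B(v):=v/(1-e^{-v})$, so that $B(2l)=e^l\,l/\sinh l$. Differentiating the identity $B-v=e^{-v}B$, we find that
\[
(\mathcal TB)(v)=v+\frac{1-B'(v)}a=v+\frac1{2a}-\frac{C(v)}a,\qquad C(v):=\frac{\sinh v-v}{2(\cosh v-1)}.
\]
For $v>0$,
\begin{equation}\label{eq:C}
\tfrac13(1-e^{-v/2})\le\tfrac13\tanh\tfrac v2\le C(v)\le\tfrac v6.
\end{equation}
The last inequality follows by comparing power series. The middle one holds because $\sinh v-v-\frac23(\cosh v-1)\tanh\frac v2$ vanishes at $0$ and has the derivative $\frac13(\cosh v-1)\tanh^2\frac v2\ge0$.

(i) If $z=2$, then $\la'=e^l=1+a^{-1/2}$. For $v\ge2l$ we have $1/a\le(e^{v/2}-1)^2$, and so
\[
(\mathcal T1)(v)=1-e^{-v}+e^{-v}/a\le2(1-e^{-v/2})\le6C(v).
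\]
Hence $\mathcal T(B+\frac1{6a})\le v+\frac1{2a}<v+\delta$, and $\Lambda\ge B(2l)+\frac1{6a}$. Finally,
\[
e^l-B(2l)=e^l\Big(1-\frac l{\sinh l}\Big)\le\frac{e^ll^2}6\le\frac{(e^l-1)^2}6=\frac1{6a}.
\]
Thus $\Lambda\ge\la'$.

(ii), (iii) By \eqref{eq:C} and \eqref{eq:delta},
\[
\mathcal TB\ge\Big(1-\frac1{6a}\Big)v+\frac1{2a}\ge\Big(1-\frac1{6a}\Big)(v+\delta).
\]
So $\Lambda\le B(2l)/(1-\frac1{6a})$. Since $(\sinh l)^2/l^2>1+l^2/3$, it follows that $\Lambda<\la'$ whenever
\begin{equation}\label{eq:decr}
\frac{al^2}3\ge\Big(\frac{z^2}4-\frac23-\frac1{36a}\Big)\Big(1-\frac1{6a}\Big)^{-2}.
\end{equation}
As $a\to\infty$, the two sides tend to $z^2/12$ and $z^2/4-2/3$, and the first limit is the larger one if $z<2$. This proves (iii).

If $z^2=3$, then the right side of \eqref{eq:decr} is less than $1/12$. Also
\[
\la=a+\tfrac12+\sqrt{3a-\tfrac34}\ge a+\tfrac12+\tfrac32\sqrt a\ge a(1+a^{-1/2}+a^{-1})\ge ae^{1/\sqrt a}.
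\]
So $al^2\ge1/4$, and \eqref{eq:decr} holds for all $a\ge1$. This proves (ii).
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{key}

Fix a critical system with $3\le s\le4$, and put
\[
\si_i^2:=b_i^2p_i(1-p_i),\qquad\eta_i:=b_i^2p_i^2,\qquad\si^2:=\sum\si_i^2,\qquad\eta:=\sum\eta_i,
\]
so that $s=\si^2+\eta$. Let $V$ be a r.v.\ with the law $\si^{-2}\sum\si_i^2\delta_{b_i}$; thus $0<V\le1$. For real $\theta$, let
\[
K(\theta):=\E\frac{1-e^{-\theta V}}V,\qquad\text{so that}\quad K'(\theta)=\E e^{-\theta V}.
\]
On $[0,\infty)$ the function $K$ is increasing and concave, and $1-e^{-\theta}\le K(\theta)\le\theta$. The argument $\theta$ will often be omitted.

\subsection*{Step 1: tilting}

For real $\theta$, put
\[
t_i:=e^{-\theta b_i},\qquad\ell_i:=1-p_i+p_it_i,\qquad c_i:=\frac{1-p_i}{\ell_i}\in(0,1),\qquad W:=\frac{e^{-\theta x}}{\prod\ell_i}.
\]
Let $\P_\theta$ be the probability measure with density $e^{-\theta S}/\prod\ell_i$. Under $\P_\theta$ the $\xi_i$ are independent, and $\P_\theta(\xi_i=0)=c_i$. Let $F_\theta:=\P_\theta(S\le x)$. Since $c_i'=b_ic_i(1-c_i)$,
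\begin{align*}
\frac{\mathrm dF_\theta}{\mathrm d\theta}
&=\sum b_ic_i(1-c_i)\P_\theta(x-b_i<S_i\le x)\\
&=W\sum b_ip_i(1-p_i)\frac{t_i}{\ell_i}\,\E\big[e^{\theta(x-S_i)};\,x-b_i<S_i\le x\big].
\end{align*}
The last expectation is at least $\pi_i$ if $\theta\ge0$, and at most $\pi_i$ if $\theta\le0$. So, by \eqref{eq:crit},
\begin{equation}\label{eq:tilt}
\frac{\mathrm dF_\theta}{\mathrm d\theta}\ge\al AW\ \text{ for }\theta\ge0,\qquad
\frac{\mathrm dF_\theta}{\mathrm d\theta}\le\al AW\ \text{ for }\theta\le0,
\end{equation}
where $A:=\sum\si_i^2(1-b_i/2)\,t_i/\ell_i>0$. Since $m-x=s$,
\[
U:=\frac{W'}W=\sum b_i(1-c_i)-x=s-\sum\si_i^2\,\frac{1-t_i}{b_i\ell_i}.
\]
The identity $\si_i^2/\ell_i=\si_i^2+\eta_ic_i(1-t_i)$ gives, for all real $\theta$,
\begin{align}
A&=\si^2(K'+K''/2)+\sum\eta_ic_i(1-b_i/2)\,t_i(1-t_i),\label{eq:A}\\
U&=s-\si^2K-\sum\eta_ic_i(1-t_i)^2/b_i.\label{eq:U}
\end{align}
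At $\theta=0$ the derivative of $F_\theta$ equals $\al A(0)=\al\si^2(1-\E V/2)$. It also equals $\E[m-S;\,S\le x]$, which is at least $sF$. Therefore
\begin{equation}\label{eq:Fga}
F\le\ga(1-\E V/2)\le\al,\qquad\text{where }\ga:=\al\si^2/s.
\end{equation}

\subsection*{Step 2: the choice of $\ka$}

If $V\equiv1$, put $h:=1$ and $\theta_*:=\infty$. Otherwise $K(\infty)=\E(1/V)>1$. In that case define $\theta_*\in[1,\infty)$ and $h\in(0,1)$ by
\[
K(\theta_*)=1,\qquad K'(\theta_*)=1-h.
\]
In both cases, for $\theta\ge0$ let
\[
\zeta:=1-hK,\qquad J:=\zeta-K'.
\]
We claim that
\begin{gather}
h\le\E V,\qquad J\ge0\text{ on }[0,\theta_*),\qquad J\le0\text{ on }[\theta_*,\infty),\label{eq:J}\\
\zeta\ge e^{-h\theta}\text{ on }[0,\theta_*),\qquad\zeta\le\tfrac54e^{-h\theta}\text{ on }[0,\infty),\label{eq:zeta}
\end{gather}
and that, if $\theta_*<\infty$, then
\begin{equation}\label{eq:Jup}
J\le\tfrac54e^{-h\theta_*}(1-\theta/\theta_*)\quad\text{on }[0,\theta_*].
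\end{equation}

If $V\equiv1$, then $\zeta=e^{-\theta}$ and $J=0$, so there is nothing to prove. Suppose that $V\not\equiv1$. The function $K'$ is log-convex, so $K''/K'$ is nondecreasing. This means that $K'$ is a convex function of $K$. The slope of that function at $K=0$ is $-\E V$, and $\zeta$ is its chord between $K=0$ and $K=1$. This gives \eqref{eq:J}.

Next, $(\zeta e^{h\theta})'=hJe^{h\theta}$. So $\zeta e^{h\theta}$ increases on $[0,\theta_*]$ from $1$ to $\vp e^{h\theta_*}$, where $\vp:=1-h$, and it decreases afterwards. The function
\[
M:=K+K'-1=\E\frac{(1-V)(1-e^{-\theta V})}V
\]
is concave, with $M(0)=0$ and $M(\theta_*)=\vp$. Hence $M\ge\vp\theta/\theta_*$ on $[0,\theta_*]$, and there
\[
J=\vp K-M\le\vp(1-\theta/\theta_*).
\]
Thus \eqref{eq:zeta} and \eqref{eq:Jup} will follow once we show that
\begin{equation}\label{eq:54}
\vp e^{h\theta_*}=\vp e^{\theta_*}e^{-\vp\theta_*}\le\tfrac54.
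\end{equation}

If $1\le\theta_*\le\frac32$, then the left side of \eqref{eq:54} is at most $e^{\theta_*-1}/\theta_*\le\frac23e^{1/2}<\frac54$. Let $\theta_*\ge\frac32$. Since $(e^\theta(K-1))'=e^\theta M$,
\[
1=\int_0^{\theta_*}e^\theta M\dd\theta\ge\frac{\vp e^{\theta_*}}{\theta_*}\,(\theta_*-1+e^{-\theta_*}).
\]
It follows that
\[
\vp e^{\theta_*}e^{-\vp\theta_*}\le\frac{\vp e^{\theta_*}}{1+\vp\theta_*}\le\frac{\theta_*}{\theta_*-1+(1+\theta_*^2)e^{-\theta_*}}.
\]
The last ratio is at most $\frac54$ if $\theta_*/5+(1+\theta_*^2)e^{-\theta_*}\ge1$. This holds at $\theta_*=\frac32$, where the left side is $1.025\ldots$. It holds for larger $\theta_*$ because the derivative of the left side is
\[
\tfrac15-(\theta_*-1)^2e^{-\theta_*}\ge\tfrac15-4e^{-3}>0.
\]
So \eqref{eq:54} is proved.

Now put
\[
\la:=s/h^2,\qquad\ka:=\la(1-h),\qquad a:=\ka+1.
\]
Then $\la=\la_\ka(\sqrt s)$ and $a/\la=1-h+h^2/s$. Since $3\le s\le4$,
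\begin{equation}\label{eq:ala}
(1-h/2)^2\le a/\la\le e^{-h},\qquad(a+1)/\la\ge1/2.
\end{equation}
Let
\[
R:=q(h)\la^{-\ka}e^\la\int_0^\la u^\ka e^{-u}\dd u,\qquad
L:=q(h)\la^{-\ka}e^\la\int_\la^\infty u^\ka e^{-u}\dd u.
\]
In Steps 3 and 4 we prove that
\begin{equation}\label{eq:goal}
1-F\ge\ga R\,(1+\eta/8)\qquad\text{and}\qquad F\le\ga L\,(1+\eta/8).
\end{equation}
These inequalities give $F\le L/(L+R)=P_\ka(\sqrt s)$, as required.

\subsection*{Step 3: positive $\theta$}

For $N\ge0$ define
\begin{equation}\label{eq:Y}
Y(N):=q(h)N^{-\ka}e^N\int_0^Nu^\ka e^{-u}\dd u=q(h)\sum_{j\ge1}\frac{N^j}{a(a+1)\cdots(a+j-1)},
\end{equation}
with $Y(0)=0$. This function is increasing, and $Y'(N)=q(h)+(1-\ka/N)Y(N)$. Let
\[
y:=Y(\la\zeta)+sJ/2.
\]
Then $y(0)=R$. Let $\theta_0\in(0,\infty]$ be the first zero of $y$, with $\theta_0=\infty$ if there is none. We have $\zeta>0$ on $[0,\theta_0)$, because $\zeta=0$ would give $y=-sK'/2<0$. Moreover,
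\begin{equation}\label{eq:end}
yW\to0\quad\text{as }\theta\uparrow\theta_0.
\end{equation}
This is clear if $\theta_0<\infty$. Otherwise $0<y\le Y(\la\zeta)+s\zeta/2\to0$ by \eqref{eq:zeta}, while $W\le\prod(1-p_i)^{-1}$ because $x\ge0$.

Note that $\la h\,q(h)=s(1-h/2)$ and
\begin{equation}\label{eq:lin}
h(\la\zeta-\ka)=s(1-K).
\end{equation}
Hence $y'=-s(K'+K''/2)-s(1-K)K'\,Y(\la\zeta)/\zeta$, and so
\[
y'+s(1-K)y+s(K'+K''/2)=s(1-K)\,J\,\Big(\frac{Y(\la\zeta)}\zeta+\frac s2\Big)\ge0
\]
on $[0,\theta_0)$; the inequality holds by \eqref{eq:J}. Combining this with \eqref{eq:A}, \eqref{eq:U} and $s\ge\si^2$, we get
\begin{equation}\label{eq:sub}
y'+Uy+\frac s{\si^2}A\ge G,
\end{equation}
where
\[
G:=\sum\eta_i\Big\{Ky-c_i\Big[\frac{(1-t_i)^2}{b_i}\,y-\Big(1-\frac{b_i}2\Big)t_i(1-t_i)\Big]\Big\}.
\]

The sign of $G$ is controlled by the next lemma, which is proved in Section~\ref{last}.

\begin{lemma}\label{lem:point}
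If $0<\theta<\theta_0$, $0<b\le1$ and $t=e^{-b\theta}$, then
\begin{equation}\label{eq:point}
\frac{(1-t)^2}b-K\le\frac{(1-b/2)\,t(1-t)}y.
\end{equation}
\end{lemma}

Each expression in braces in the definition of $G$ is affine in $c_i\in[0,1]$. It is nonnegative at $c_i=0$ and, by the lemma, at $c_i=1$. Thus $G\ge0$ on $[0,\theta_0)$.

We need a better bound for $0\le\theta<1$. Consider the function
\[
\omega(\tau):=(1-e^{-\tau})^2/\tau,\qquad\tau>0.
\]
Its derivative has the sign of $1+2\tau-e^\tau$. So $\omega$ increases up to a point $\tau_0\in(\frac54,2)$ and decreases afterwards, and
\begin{equation}\label{eq:omega}
\max\omega=\frac{4\tau_0}{(1+2\tau_0)^2}<\frac{20}{49}<0.41.
\end{equation}
Let $0<\theta<1$. Then $(1-t_i)^2/b_i=\theta\omega(b_i\theta)\le(1-e^{-\theta})^2$, while $K\ge1-e^{-\theta}$. Put $N:=\la e^{-h\theta}$. By \eqref{eq:J} and \eqref{eq:zeta}, $y\ge Y(N)$; in particular, $\theta_0\ge1$. It follows that
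\[
G\ge\eta\,y\,(e^{-\theta}-e^{-2\theta}).
\]
Also, by \eqref{eq:U} and \eqref{eq:lin},
\[
U\ge s(1-K)\ge h(N-\ka).
\]
Integrating this inequality, we obtain $W\ge e^{\la-N}(N/\la)^\ka$, whence
\[
yW\ge R\,\frac{\P(\Gamma_a<N)}{\P(\Gamma_a<\la)}.
\]
By \eqref{eq:ala}, $N\ge a$ for $\theta\in[0,1]$. The derivative of the last ratio in $\theta$ is a negative multiple of $N^ae^{-N}$, so the ratio is concave on $[0,1]$. It equals $1$ at $\theta=0$. At $\theta=1$ it is at least $\P(\Gamma_a<a)$, which exceeds $\frac12$ because the median of a gamma law is less than its mean \cite{CR}. Thus $yW\ge R(1-\theta/2)$ on $[0,1)$, and
\[
\int_0^{\theta_0}GW\dd\theta\ge\eta R\int_0^1\Big(1-\frac\theta2\Big)(e^{-\theta}-e^{-2\theta})\dd\theta
=\eta R\Big(\frac18+\frac{e^{-2}}8\Big)\ge\frac{\eta R}8.
\]

By \eqref{eq:sub}, $\frac s{\si^2}AW\ge GW-(yW)'$. Using \eqref{eq:tilt} and \eqref{eq:end}, we conclude that
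\[
1-F\ge\al\int_0^{\theta_0}AW\dd\theta\ge\ga\Big(R+\int_0^{\theta_0}GW\dd\theta\Big)\ge\ga R\,(1+\eta/8).
\]
This is the first inequality in \eqref{eq:goal}.

\subsection*{Step 4: negative $\theta$}

In this step $\theta=-r$ with $r\ge0$, so that $t_i=e^{b_ir}\ge1$. Let
\begin{gather*}
f(r):=\E\big[e^{r(S-x)};\,S\le x\big],\qquad\tilde U(r):=s+s\,\frac{e^{hr}-1}h,\\
H(r):=\exp\Big\{-\int_0^r\tilde U\Big\},\qquad g(b):=\int_0^\infty e^{br}H(r)\dd r\quad(0\le b\le1).
\end{gather*}
We have $0\le f\le f(0)=F$ and $F_{-r}=f(r)W(-r)$. So the second inequality in \eqref{eq:tilt} means that $-f'+Uf\le\al A$. Hence
\[
F=-\int_0^\infty(fH)'\dd r\le\int_0^\infty\big[\al A+(\tilde U-U)f\big]H\dd r.
\]
The function $b\mapsto(e^{br}-1)/b$ is convex and increasing, and $\E V\ge h$. So, by \eqref{eq:U} and Jensen's inequality,
\[
\tilde U-U\le\eta\,\frac{e^{hr}-1}h+\sum\eta_ic_i\frac{(t_i-1)^2}{b_i}.
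\]
Now use \eqref{eq:A} and the inequalities $f\le F\le\al$ and $c_i\le1$. We get
\begin{equation}\label{eq:left}
F\le\ga s\,\E\Big(1-\frac V2\Big)g(V)+\eta F\,\frac{g(h)-g(0)}h+F\sum\eta_iI_i,
\end{equation}
where
\[
I_i:=\int_0^\infty(t_i-1)\Big[\frac{t_i-1}{b_i}-\Big(1-\frac{b_i}2\Big)t_i\Big]_+H\dd r.
\]
Let us bound the three terms in \eqref{eq:left}.

\emph{First term.} Since $e^{sr}H(r)$ is nonincreasing, comparison with gamma densities of rate $s-b$ gives
\[
g'(b)\le\frac{g(b)}{s-b},\qquad g''(b)\le\frac{2g'(b)}{s-b}.
\]
As $s\ge2$, it follows that $(1-b/2)g(b)$ is nonincreasing and concave on $[0,1]$. Hence
\[
s\,\E(1-V/2)g(V)\le s(1-h/2)g(h)=L;
\]
the equality is obtained by the substitution $u=\la e^{hr}$.

\emph{Second term.} Since $\tilde U(r)\le se^r$, Jensen's inequality gives
\[
g(0)\ge\int_0^\infty e^{-s(e^r-1)}\dd r=\int_0^\infty\frac{e^{-u}}{s+u}\dd u\ge\frac1{s+1}.
\]
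The identity $\int_0^\infty\tilde UH\dd r=1$ then yields
\[
\frac{g(h)-g(0)}h=\frac1s-g(0)\le\frac1{s(s+1)}.
\]

\emph{Third term.} Write $b=b_i$. The expression in square brackets in $I_i$ equals
\[
e^{br}\Big(\frac{1-e^{-br}}b-1+\frac b2\Big).
\]
Since $1-e^{-u}\le2u/(2+u)$ for $u\ge0$, we have
\[
\frac{1-e^{-2b/3}}b\le\frac2{3+b}\le1-\frac b2.
\]
So that expression is nonpositive for $r\le\frac23$. For $r=\frac23+u$ with $u\ge0$, it is at most $(e^{bu}-1)/b\le e^u-1$. For such $r$, we also have $t_i-1\le2e^u-1$ and $H(r)\le e^{-3r-3r^2/2}\le e^{-8/3-5u}$. Thus
\[
I_i\le e^{-8/3}\int_0^\infty e^{-5u}(2e^u-1)(e^u-1)\dd u=\frac7{60}\,e^{-8/3}<\frac1{120}.
\]

Finally, by \eqref{eq:Fga} and \eqref{eq:J},
\[
F\le\ga\Big(1-\frac h2\Big)=\frac{\ga L}{sg(h)}\le\ga L\,\frac{s+1}s.
\]
Substituting these bounds into the right side of \eqref{eq:left} and recalling that $s\ge3$, we obtain
\[
F\le\ga L\Big[1+\eta\Big(\frac1{s^2}+\frac{s+1}{120s}\Big)\Big]\le\ga L\Big(1+\frac{11}{90}\,\eta\Big)\le\ga L\,(1+\eta/8).
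\]
This is the second inequality in \eqref{eq:goal}. Lemma~\ref{lem:key} is now proved, subject to Lemma~\ref{lem:point}. \qed

\section{Proof of Lemma~\ref{lem:point}}\label{last}

Put $T:=h\theta$ and $\tau:=b\theta$, so that $t=e^{-\tau}$. By \eqref{eq:omega}, $(1-t)^2/b=\theta\omega(\tau)<0.41\,\theta$. So we may assume that $K(\theta)<0.41\,\theta$. We first show that then
\begin{equation}\label{eq:range}
\zeta<1/6\quad\text{and}\quad T>2.
\end{equation}
By \eqref{eq:zeta}, there is a point $\theta_1$ with $\zeta(\theta_1)=1/6$, and $h\theta_1\le\ln\frac{15}2<2.02$. Hence
\[
\frac{K(\theta_1)}{\theta_1}=\frac5{6h\theta_1}>0.41.
\]
Since $K(\theta)/\theta$ is nonincreasing, we must have $\theta>\theta_1$, and so $\zeta<1/6$. Then $0.41\,T>hK=1-\zeta>5/6$, which gives $T>2$.

Next we show that
\begin{equation}\label{eq:ybound}
y\le\frac h{2-h}\,e^{-T}\Big(\frac52+\frac4T\Big).
\end{equation}
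By \eqref{eq:zeta} and \eqref{eq:range}, $\zeta\le\frac54e^{-T}\le\frac52e^{-2}/T$. So, by \eqref{eq:Y} and \eqref{eq:ala},
\begin{align*}
Y(\la\zeta)&\le q(h)\,\frac{\la\zeta/a}{1-\la\zeta/(a+1)}\le\frac h{2-h}\,\frac{2\zeta}{1-2\zeta}\\
&\le\frac h{2-h}\,2\zeta(1+3\zeta)\le\frac h{2-h}\,e^{-T}\Big(\frac52+\frac{2.6}T\Big).
\end{align*}
This implies \eqref{eq:ybound} if $J\le0$. If $J>0$, then $\theta<\theta_*<\infty$. In that case $1-h=\zeta(\theta_*)<1/6$, and so $h/(2-h)>5/7$. By \eqref{eq:Jup} and $s\le4$,
\[
\frac{sJ}2\le\frac52\,e^{-T}\,\frac{h(\theta_*-\theta)\,e^{-h(\theta_*-\theta)}}{h\theta_*}\le\frac{5e^{-T}}{2eT}\le\frac h{2-h}\,e^{-T}\,\frac{1.3}T.
\]
So \eqref{eq:ybound} holds in this case as well.

After multiplication by $h$, inequality \eqref{eq:point} becomes
\begin{equation}\label{eq:point2}
T\omega(\tau)-1+\zeta\le(1-t)\,\frac{h(1-b/2)\,t}y.
\end{equation}
Put $w:=T-\tau$. If $w\le0$, then $\tau\ge T>2>\tau_0$. Hence
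\[
T\omega(\tau)\le(1-e^{-T})^2\le1-\tfrac54e^{-T}\le1-\zeta,
\]
and \eqref{eq:point2} holds.

Let $w>0$. Then $2-b\ge2-b/h=1+w/T$, and $2-h\ge1$. So, by \eqref{eq:ybound} and $T>2$,
\[
\frac{h(1-b/2)\,t}y\ge\frac{(2-b)(2-h)\,T}{5T+8}\,e^w\ge\frac{T+w}{5T+8}\,e^w\ge\frac{2+w\wedge1}{18}\,e^w.
\]
Put $\mu:=(1-t)/\tau=\int_0^1t^u\dd u$. The left side of \eqref{eq:point2} equals $(1-t)(\mu w-t)+\zeta-t$, and $\zeta\le\frac54te^{-w}$. Thus it suffices to show that
\begin{equation}\label{eq:point3}
\mu w-t+\frac t{1-t}\Big(\frac54e^{-w}-1\Big)\le\frac{2+w\wedge1}{18}\,e^w.
\end{equation}
We use the identity $\int_0^1t^u\ln(t^u)\dd u=t-\mu$. Since the function $v\mapsto v\ln v$ is convex and bounded from below by $-1/e$, it gives
\begin{equation}\label{eq:mu}
\mu(1+\ln\mu)\le t\qquad\text{and}\qquad\mu-t\le1/e.
\end{equation}

Suppose that $w\ge1$. Then $\frac54e^{-w}<1$. By \eqref{eq:mu} and the inequality $v\le e^{v-1}$,
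\[
\mu w-t\le\mu(w-1-\ln\mu)\le e^{w-2}<e^w/6.
\]
So \eqref{eq:point3} holds.

Suppose finally that $0<w<1$. Then $\tau>1$, so that $1-t>1/4$. By convexity, $\frac54e^{-w}-1\le(1-w)/4$. Hence, by \eqref{eq:mu}, the left side of \eqref{eq:point3} is at most
\[
\mu w-t+t(1-w)=(\mu-t)\,w\le w/e.
\]
On the other hand, $(2+w)e^w\ge2+3w+2w^2\ge7w>18w/e$. So \eqref{eq:point3} holds in this case too.

This completes the proof of Lemma~\ref{lem:point}, and with it that of Theorem~\ref{th}. \qed

\end{document}
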